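\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\ninf}{\underline{\boldsymbol{n}}}
\newcommand{\nsup}{\overline{\boldsymbol{n}}}
\newcommand{\nneg}{\widehat{\overline{\boldsymbol{n}}}}

\title{\textbf{Excursions away from zero of spectrally negative L\'evy processes: a proof by time reversal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pardo, P\'erez and Rivero expressed the measure of the excursions away from zero of a spectrally negative L\'evy process through the excursion measures of the two reflected processes. We give a short proof of their theorem. Integrating over the starting point and reversing time relates the initial positive part of an excursion to the range of the supremum. This identifies that part with an excursion above the infimum, up to a factor equal to the drift of the ladder height process. Applied to the process and to its negative, this one argument yields the whole description, constants included.
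\end{abstract}

\noindent\textbf{Keywords}: L\'evy processes, It\^o measure, ladder processes, time reversal.

\noindent\textbf{Mathematics subject classification}: 60G51, 60G17.

\section{Introduction}

Consider a spectrally negative L\'evy process $X$ (SNLP), that is, a L\'evy process that never jumps upwards and is not monotone. We write $\p_x$ for its law with initial point $x$, and $\p=\p_0$. For $\lambda\geq0$ we have $\e(e^{\lambda X_t})=e^{t\Psi(\lambda)}$, where
\[
\Psi(\lambda)=\gamma\lambda+\frac{\sigma^2}{2}\lambda^2+\int_{(-\infty,0)}\big(e^{\lambda z}-1-\lambda z\mathbf 1_{\{z>-1\}}\big)\Pi(\ud z)
\]
and $\Pi$ is the L\'evy measure. The paths are supposed to have unbounded variation. The point $0$ is then regular for itself \cite[Chapter VII]{B}, and the excursions of $X$ away from $0$ are governed by an It\^o measure $\nn$.

Pardo, P\'erez and Rivero \cite[Theorem 3]{PPR} described $\nn$ by means of the excursion measures $\ninf$ and $\nsup$ of $X$ reflected at its infimum and at its supremum. They first condition $X$ to avoid zero until an exponential time. They then send the starting point to $0$ from each side, using the convergence theorem of Chaumont and Doney \cite{CD}, and finally undo the conditioning. The constants come from a separate calculation of the rates of the various kinds of excursions. This relies on Millar's result \cite{M} on the sign of the path after a last zero, and on the reversal of $\nn$ at its lifetime \cite{GS}.

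Other routes to parts of the theorem are known. For $\sigma^2>0$, Winkel \cite{W} identified the excursions that start negative with the excursions away from the minimal right inverse of $X$. Savov and Winkel \cite{SW} related the latter to $\nsup$. These works contain part (i) of Theorem~\ref{main} below when $\sigma^2>0$, and together they give Proposition~\ref{prop} for processes with a Gaussian component. For $\sigma^2=0$, Noba and Yano \cite[Section 3]{NY} computed the potential of the positive part of the excursion and the law of its jump across $0$. They take from \cite{PPR} the fact that no excursion starts negative.

Our purpose is to obtain the complete theorem from one observation. Suppose that at time $t$ the process is at height $y$, in an excursion that has been positive so far. Seen backwards from time $t$, the path reaches the level $y$ before exceeding it, so $y$ belongs to the range of its supremum. The Lebesgue measure of that range is the local time at the supremum multiplied by the drift of the ladder height process. The sign of the jumps plays no role here, so the observation applies to both $X$ and $-X$. The two drifts are $1$ and $\sigma^2/2$, and these are the constants in the theorem. We need no conditioned process, no convergence of laws and no prior knowledge of how excursions leave $0$. The cases $\sigma^2=0$ and $\sigma^2>0$ are treated together. The results of \cite{PPR} on the conditioned process are neither used nor reproved.

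The ingredients are classical. The link between entrance laws and hitting times of the dual process is in \cite{G,GS}, and its counterpart for reflected processes is in \cite{GP}. The link between continuous passage and the ladder drift can be found in \cite{GM,SW}. Identifying an excursion measure through its resolvent is a standard method \cite{R,SW}, and the agreement of the transformed entrance laws on $(0,\infty)$ already serves as motivation in \cite[Section 4]{PPR}. What we add is the reversal argument of Lemma~\ref{lem}, which treats both signs at once.

Section~\ref{prelim} lists the facts from fluctuation theory that we use. Section~\ref{exc} introduces the excursion measures and states the results. The proofs occupy Sections~\ref{calc} and~\ref{proofmain}.

\section{Background from fluctuation theory}\label{prelim}

The letter $X$ also denotes the canonical process on the space of c\`adl\`ag paths with a lifetime $\zeta\in(0,\infty]$. Its natural filtration is $(\mathcal F_t)$ and its shifts are $(\theta_t)$. Under $\p_x$ the lifetime is infinite. We put
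\[
\tau_0^-=\zeta\wedge\inf\{t>0:X_t<0\},\qquad \tau_0^+=\zeta\wedge\inf\{t>0:X_t>0\},
\]
and $T_0=\zeta\wedge\inf\{t>0:X_t=0\}$. By $\ee_q$ we mean an independent exponential time of rate $q>0$.

\subsection{Ladder processes}

Since we shall replace $X$ by $-X$, we allow for the moment any L\'evy process such that
\begin{equation}\tag{R}\label{R}
\text{$X$ has unbounded variation and $0$ is regular for itself.}
\end{equation}
The facts in this subsection are in Chapters II and VI of \cite{B}. Under \eqref{R}, the point $0$ is regular for both open half-lines, so $\tau_0^-\leq T_0$ holds $\p_x$-a.s. The measure $\int_0^\infty e^{-qt}\p(X_t\in\ud y)\ud t$, of mass $1/q$, has a continuous density $u_q$. The \emph{duality lemma} says that, under $\p$ and for fixed $t>0$, the process
\begin{equation}\label{dual}
X^*_s=X_t-X_{(t-s)-},\qquad 0\leq s\leq t\quad (X_{0-}=0),
\end{equation}
has the law of $(X_s,\,0\leq s\leq t)$.

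Let $S$ and $I$ be the running supremum and infimum of $X$. The zero sets of $S-X$ and $X-I$ are Lebesgue-null and carry continuous local times $\overline L$ and $\underline L$. Let $\ell$ be the right-continuous inverse of $\overline L$, and let $H_s=S_{\ell_s}$. Then $(\ell,H)$ is a possibly killed bivariate subordinator, with
\[
\e\big(e^{-q\ell_s-\lambda H_s},\ s<\overline L_\infty\big)=e^{-s\kappa(q,\lambda)}.
\]
The drift of $H$ is $\delta=\lim_{\lambda\to\infty}\kappa(0,\lambda)/\lambda$. The same objects for $-X$, built from $\underline L$, are written $\widehat\kappa$ and $\widehat\delta$. By duality and the Wiener--Hopf factorisation, with the usual normalisation of the pair $(\overline L,\underline L)$,
\begin{equation}\label{WH}
\e\big(e^{-\lambda(X_{\ee_q}-I_{\ee_q})}\big)=\e\big(e^{-\lambda S_{\ee_q}}\big)=\frac{\kappa(q,0)}{\kappa(q,\lambda)},\qquad \kappa(q,0)\widehat\kappa(q,0)=q.
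\end{equation}

\subsection{The spectrally negative case}

For a SNLP, let $\Phi(q)$ be the largest root of $\Psi(\lambda)=q$. We take $\overline L=S$. By \cite[Chapter VII]{B},
\[
\kappa(q,\lambda)=\Phi(q)+\lambda,\qquad \widehat\kappa(q,\lambda)=\frac{q-\Psi(\lambda)}{\Phi(q)-\lambda},
\]
which is the normalisation of \cite[Section 2.1]{PPR}. In particular,
\begin{equation}\label{drifts}
\delta=1,\qquad \widehat\delta=\lim_{\lambda\to\infty}\frac{\Psi(\lambda)}{\lambda^2}=\frac{\sigma^2}{2}.
\end{equation}

The scale function $W$ vanishes on $(-\infty,0]$ and is continuous. It is positive and $C^1$ on $(0,\infty)$, and $\int_0^\infty e^{-\lambda x}W(x)\ud x=1/\Psi(\lambda)$ for $\lambda>\Phi(0)$. It serves only to make explicit the three ways in which the process started at $x>0$ can behave at $\tau_0^-$, see \cite[Section 2]{KKR}:
\begin{align}
\p_x(\tau_0^-=T_0<\infty)&=\frac{\sigma^2}{2}\big(W'(x)-\Phi(0)W(x)\big),\label{creep}\\
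\p_x(\tau_0^-=\infty)&=\big(\Psi'(0+)\vee0\big)W(x),\label{never}\\
\p_x\big(X_{\tau_0^--}\in\ud y,\ X_{\tau_0^-}\in\ud z,\ \tau_0^-<T_0\big)&=K(x,\ud y,\ud z),\label{jump}
\end{align}
where
\[
K(x,\ud y,\ud z)=\big(e^{-\Phi(0)y}W(x)-W(x-y)\big)\,\Pi(\ud z-y)\,\ud y\,\mathbf 1_{\{y>0,\,z<0\}}.
\]

\section{Excursions from $0$ and the main theorem}\label{exc}

Assume \eqref{R}. Let $L$ be the local time of $X$ at $0$, normalised by $\e_x\int_0^\infty e^{-qt}\ud L_t=u_q(-x)$. For a SNLP this is the normalisation $\nn(1-e^{-q\zeta})=1/\Phi'(q)$ of \cite{PPR}. The measures $\nn$, $\ninf$ and $\nsup$ govern the excursions away from $0$ of $X$, $X-I$ and $S-X$, relative to $L$, $\underline L$ and $\overline L$. Each excursion is killed at the end of its interval. The image of $\nsup$ under $\omega\mapsto-\omega$ is written $\nneg$.

We use two general properties of It\^o measures \cite[Chapters IV and VI]{B}. The first is the master formula. If $\varepsilon_g$ and $\underline\varepsilon_g$ denote the excursions of $X$ and of $X-I$ that begin at time $g$, then for measurable $F\geq0$,
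\begin{equation}\label{master}
\e_x\Big(\sum_g e^{-qg}F(\varepsilon_g)\Big)=u_q(-x)\,\nn(F),\qquad
\e\Big(\sum_g e^{-qg}F(\underline\varepsilon_g)\Big)=\frac{\ninf(F)}{\widehat\kappa(q,0)}.
\end{equation}
The second is the Markov property. For $t>0$ the event $\{t<\zeta\}$ has finite measure. On it, given $\mathcal F_t$, the path after time $t$ evolves as under $\p_{X_t}$, killed at $T_0$ in the case of $\nn$ and at $\tau_0^-$ in the case of $\ninf$.

The main step is to compare two potentials.

\begin{lemma}\label{lem}
Under \eqref{R}, for $q>0$ and $\lambda\geq0$,
\[
\nn\Big(\int_0^{\tau_0^-}e^{-qs-\lambda X_s}\ud s\Big)=\frac{\delta}{\kappa(q,\lambda)},\qquad
\ninf\Big(\int_0^{\zeta}e^{-qs-\lambda X_s}\ud s\Big)=\frac{1}{\kappa(q,\lambda)}.
\]
\end{lemma}

The Markov property turns this into an identity between path measures.

\begin{proposition}\label{prop}
Under \eqref{R}, for $t>0$ and every $\mathcal F_t$-measurable $F\geq0$,
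\[
\nn(F,\,t<\tau_0^-)=\delta\,\ninf(F,\,t<\zeta),\qquad
\nn(F,\,t<\tau_0^+)=\widehat\delta\,\nneg(F,\,t<\zeta).
\]
\end{proposition}

Specialising to one-sided jumps gives the theorem of Pardo, P\'erez and Rivero.

\begin{theorem}\label{main}
Let $X$ be a SNLP of unbounded variation. The sets
\[
\mathcal E_-=\{\tau_0^-=0<\zeta\},\qquad \mathcal E_+=\{0<\tau_0^-=\zeta\},\qquad \mathcal E_\pm=\{0<\tau_0^-<\zeta\}
\]
are disjoint and their union carries $\nn$. Each of $\nn(\mathcal E_-)$ and $\nn(\mathcal E_+,\,\zeta<\infty)$ is positive exactly when $\sigma^2>0$, and $\nn(\mathcal E_\pm)$ is positive exactly when $\Pi\neq0$. Also, $\nn(\mathcal E_+,\,\zeta=\infty)=\Psi'(0+)\vee0$.

Let $t>0$ and let $F\geq0$ be $\mathcal F_t$-measurable.
\begin{itemize}
\item[(i)] The excursions in $\mathcal E_-$ satisfy
\[
\nn(F,\ \tau_0^-=0,\ t<\zeta)=\frac{\sigma^2}{2}\,\nneg(F,\ t<\zeta).
\]
\item[(ii)] The excursions in $\mathcal E_+$ satisfy
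\begin{align*}
\nn(F,\ t<\tau_0^-=\zeta<\infty)&=\frac{\sigma^2}{2}\,\ninf\Big(F\big(W'(X_t)-\Phi(0)W(X_t)\big),\ t<\zeta\Big),\\
\nn(F,\ \tau_0^-=\zeta=\infty)&=\big(\Psi'(0+)\vee0\big)\,\ninf\big(FW(X_t),\ t<\zeta\big).
\end{align*}
\item[(iii)] Let $s\geq0$, let $G\geq0$ be $\mathcal F_s$-measurable and let $f:\R^2\to[0,\infty)$ be measurable. Put $\Gamma(z)=\e_z(G,\,s<T_0)$ for $z<0$. Then
\begin{multline*}
\nn\Big(F\,f(X_{\tau_0^--},X_{\tau_0^-})\,G\circ\theta_{\tau_0^-},\ t<\tau_0^-,\ X_{\tau_0^-}<0,\ \tau_0^-+s<T_0\Big)\\
=\ninf\big(F\,K(f\Gamma)(X_t),\ t<\zeta\big),
\end{multline*}
where $K(f\Gamma)(x)=\int K(x,\ud y,\ud z)f(y,z)\Gamma(z)$.
\end{itemize}
\end{theorem}

\begin{remark}
The statement corrects the arXiv version of \cite[Theorem 3]{PPR} in two places. First, the term $\Phi(0)W$ is missing there from (ii), although it is present in the proof of Lemma 2 of that paper. It vanishes unless $X$ drifts to $-\infty$, and in that case it is needed. For example, if $\Psi(\lambda)=\lambda^2-\lambda$, every positive excursion returns to $0$ continuously, so the density in (ii) must be $1$. Here $W(x)=e^x-1$, and it is $W'-W$, not $W'$, that equals $1$. Second, the criterion $\sigma^2>0$ for $\mathcal E_+$ concerns finite excursions only. If $X$ drifts to $+\infty$, the infinite ones have positive mass whatever the value of $\sigma$.
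\end{remark}

\section{Two calculations under the excursion measures}\label{calc}

\begin{proof}[Proof of Lemma~\ref{lem}]
The second identity is classical. Splitting the time axis into the excursion intervals of $X-I$ and using \eqref{master}, we get
\[
\e\big(e^{-\lambda(X_{\ee_q}-I_{\ee_q})}\big)=\frac{q}{\widehat\kappa(q,0)}\,\ninf\Big(\int_0^{\zeta}e^{-qs-\lambda X_s}\ud s\Big),
\]
and it remains to compare with \eqref{WH}.

Let $N$ be the left-hand side of the first identity. Introduce the event
\[
A_t=\big\{\text{for some } g\in[0,t),\ X_g=0\text{ and }X_v>0\text{ for all }v\in(g,t]\big\}
\]
and the function
\[
\varphi(t)=\int_\R\e_x\big(e^{-\lambda X_t},\,A_t\big)\ud x=\e\Big(\int_\R e^{-\lambda(x+X_t)}\mathbf 1_{A_t}(x+X)\,\ud x\Big).
\]
Given the path $X$, call $x$ \emph{good} if no jump of $x+X$ starts or ends at $0$. All but countably many $x$ are good, so the others can be ignored in these integrals. For good $x$, the path $x+X$ vanishes exactly when its left limit does. We evaluate $\varphi$ in both directions of time.

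\smallskip
\emph{Forwards.} The event $A_t$ occurs precisely when $g<t<g+\tau_0^-(\varepsilon_g)$ for some excursion $\varepsilon_g$. Hence \eqref{master} gives
\begin{equation}\label{forward}
q\int_0^\infty e^{-qt}\varphi(t)\,\ud t=q\int_\R u_q(-x)\,N\,\ud x=N.
\end{equation}

\emph{Backwards.} Fix $t>0$, so that $X$ is a.s.\ continuous at $t$. Let $X^*$ be as in \eqref{dual} and let $S^*$ be its running supremum. For good $x$, put $y=x+X_t$. Since $x+X_{(t-s)-}=y-X^*_s$, the path $x+X$ belongs to $A_t$ if and only if
\begin{equation}\label{hit}
\text{for some } s\in(0,t],\quad X^*_s=y\ \text{ and }\ X^*_r<y\text{ for all }r<s.
\end{equation}
This holds if and only if $y$ is a positive value taken by $S^*$ on $[0,t]$. Indeed, \eqref{hit} implies $S^*_s=y>0$. Conversely, let $s$ be the first time at which $S^*$ equals $y>0$. Then $X^*<y$ before $s$, and one of $X^*_{s-}$ and $X^*_s$ equals $y$. As $x$ is good, both do, which is \eqref{hit}. Changing variables from $x$ to $y$ and applying the duality lemma, we obtain
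\begin{equation}\label{backward}
\varphi(t)=\e\Big(\int_{R_t}e^{-\lambda y}\,\ud y\Big),\qquad\text{where } R_t=\{S_r:0\leq r\leq t\}.
\end{equation}

\emph{The range of the supremum.} The process $S$ is constant inside each excursion interval of $S-X$. So $R_t$ and $\{H_s:0\leq s<\overline L_t\}$ differ by a countable set. The set $\{H_r:0\leq r\leq s\}$ is the interval $[0,H_s]$ with the gaps made by the jumps removed, so its Lebesgue measure is $H_s-\sum_{r\leq s}\Delta H_r=\delta s$. In other words, Lebesgue measure on the range of $H$ is the image of $\delta\,\ud s$ under $H$. Together with \eqref{forward} and \eqref{backward}, this gives
\begin{align*}
N=\e\Big(\int_{R_{\ee_q}}e^{-\lambda y}\ud y\Big)
&=\delta\int_0^\infty\e\big(e^{-\lambda H_s},\ \ell_s<\ee_q\big)\ud s\\
&=\delta\int_0^\infty e^{-s\kappa(q,\lambda)}\ud s=\frac{\delta}{\kappa(q,\lambda)}.\qedhere
\end{align*}
\end{proof}

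\begin{proof}[Proof of Proposition~\ref{prop}]
The second identity is the first one for $-X$, so we prove the first. Let $Q_th(x)=\e_x(h(X_t),\,t<\tau_0^-)$ for $x>0$. Because $\tau_0^-\leq T_0$ under $\p_x$, the path killed at $\tau_0^-$ is Markov under $\nn$ with semigroup $Q$. The same is true under $\delta\,\ninf$. By the monotone class theorem, it is therefore enough to show that the entrance laws
\[
\mu_s(h)=\nn\big(h(X_s),\,s<\tau_0^-\big),\qquad \mu'_s(h)=\delta\,\ninf\big(h(X_s),\,s<\zeta\big)
\]
agree for every $s>0$.

Fix $q>0$. By Lemma~\ref{lem}, $\int_0^\infty e^{-qs}\mu_s\,\ud s$ and $\int_0^\infty e^{-qs}\mu'_s\,\ud s$ are the same finite measure $V$. Since $\mu_{s+t}=\mu_sQ_t$ and $\mu'_{s+t}=\mu'_sQ_t$, we have for bounded continuous $h$ and $t>0$,
\[
\int_t^\infty e^{-qs}\mu_s(h)\,\ud s=e^{-qt}\,V(Q_th)=\int_t^\infty e^{-qs}\mu'_s(h)\,\ud s.
\]
Both integrands are right-continuous on $(0,\infty)$, by right-continuity of the paths and dominated convergence. Taking right derivatives in $t$ gives $\mu_t(h)=\mu'_t(h)$.
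\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Under $\nn$ we have $0\leq\tau_0^-\leq\zeta=T_0$ and $\zeta>0$. So the three sets are disjoint and their union carries $\nn$.

\smallskip
\emph{Part (i).} Having no positive jumps, an excursion that is negative at some time stays negative until $\zeta$. Thus $\{\tau_0^-=0,\ t<\zeta\}=\{t<\tau_0^+\}$, and (i) follows from Proposition~\ref{prop} and \eqref{drifts}. Letting $t\downarrow0$ shows that $\nn(\mathcal E_-)>0$ exactly when $\sigma^2>0$.

\smallskip
\emph{Parts (ii) and (iii).} Let $Z\geq0$ be a functional of the path killed at $T_0$. The Markov property at time $t$ and Proposition~\ref{prop}, with $\delta=1$, give
\begin{equation}\label{all}
\nn\big(F\,(Z\circ\theta_t),\ t<\tau_0^-\big)=\ninf\big(F\,\e_{X_t}(Z),\ t<\zeta\big).
\end{equation}
Taking for $Z$ the indicators of the events in \eqref{creep} and \eqref{never} proves (ii). For (iii), take
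\[
Z=f(X_{\tau_0^--},X_{\tau_0^-})\,(G\circ\theta_{\tau_0^-})\,\mathbf 1_{\{\tau_0^-+s<T_0\}}.
\]
The event in the indicator implies $X_{\tau_0^-}<0$, and $Z\circ\theta_t=Z$ on $\{t<\tau_0^-\}$. The strong Markov property at $\tau_0^-$ under $\p_x$ and \eqref{jump} give $\e_x(Z)=K(f\Gamma)(x)$ for $x>0$. So (iii) is also a case of \eqref{all}.

\smallskip
\emph{The masses of $\mathcal E_+$ and $\mathcal E_\pm$.} Let $B$ be one of the events $\{\tau_0^-=T_0<\infty\}$, $\{\tau_0^-=\infty\}$ and $\{\tau_0^-<T_0\}$. Under $\nn$, their intersections with $\{\tau_0^->0\}$ are, in this order, $\mathcal E_+\cap\{\zeta<\infty\}$, $\mathcal E_+\cap\{\zeta=\infty\}$ and $\mathcal E_\pm$. Since $\kappa(q,\lambda)=\Phi(q)+\lambda$, Lemma~\ref{lem} says that the $q$-potential of $\ninf$ is $e^{-\Phi(q)x}\ud x$ on $(0,\infty)$. Integrating \eqref{all}, with $F=1$ and $Z=\mathbf 1_B$, against $qe^{-qt}\ud t$ therefore yields
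\[
\nn\big(1-e^{-q\tau_0^-},\ B\big)=q\int_0^\infty e^{-\Phi(q)x}\,\p_x(B)\,\ud x.
\]
By \eqref{creep}, \eqref{never} and the Laplace transform of $W$, the right-hand side equals $\frac{\sigma^2}{2}(\Phi(q)-\Phi(0))$ for the first event and $\Psi'(0+)\vee0$ for the second. As $\Phi(q)>\Phi(0)$, the claims about $\mathcal E_+$ follow. For the third event, \eqref{jump} shows that $\p_x(B)=0$ if $\Pi=0$. If $\Pi\neq0$, keeping only $y>x$ in \eqref{jump} gives
\[
\p_x(B)\geq W(x)\int_x^\infty e^{-\Phi(0)y}\,\Pi(-\infty,-y)\,\ud y>0
\]
for all small $x>0$. Hence $\nn(\mathcal E_\pm)>0$ exactly when $\Pi\neq0$. \qed

\end{document}
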